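# Markov Perfect Price Competition beyond Duopoly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Maskin–Tirole pricing game with $n$ firms that revise prices in turn and condition only on their rivals' current prices. With two patient firms, Markov perfection is known to keep profit away from the competitive level. We show that this bound fails for every $n\ge3$: each price from one tick above cost to the monopoly price prevails in some symmetric Markov perfect equilibrium. With four or more firms, every feasible division of profit is approximately an equilibrium payoff. With three firms it is not, because a firm is guaranteed a positive payoff whenever the next mover earns more than a sixth of monopoly profit. Edgeworth cycles exist for every $n$. A six-firm construction shows that the profit bound can fail even when strategies must ignore prices that have been undercut.

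## 1. Introduction

In many cities, gasoline prices fall in small steps for days and then jump (Noel, 2007). Pricing algorithms that take turns can learn to keep prices well above cost (Klein, 2021). The standard model for both observations is due to Maskin and Tirole (1988), in which two firms alternate in posting prices. They construct Markov perfect equilibria (MPE) with price cycles. They also prove that, with a fine price grid and patient firms, profit is bounded away from the Bertrand level in *every* MPE. The markets to which the model is applied usually have more than two sellers, and to our knowledge that case has been studied only numerically. Does Markov perfection still rule out competitive pricing when there are more than two firms?

We consider $n$ firms that sell a homogeneous good and move in a fixed cyclic order. Each price stays in force for $n$ periods. The state is the list of prices to which the mover's rivals are committed.

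Our first result is that the profit bound holds only in duopoly. For every $n\ge3$ and every price above cost and no higher than the monopoly price, there is a symmetric MPE in which that price prevails almost all the time. In particular, the market price can stay within one tick of cost forever after the first round, whatever the initial state.

We next ask how profit can be divided. With at least four firms, the limit set of MPE payoffs is the entire feasible set. With three firms, total profit is unrestricted but its division is not. Finally, we construct Edgeworth cycles for every $n$.

Some of our strategies respond to a price that is still in force but has been undercut, so that it can no longer make a sale. The coarsest state in the sense of Maskin and Tirole (2001) discards such prices. Our cycles respect this stricter requirement, and so does a low-price equilibrium that we construct for six firms. Thus the duopoly bound does not extend to general $n$ under either definition of the state. We do not determine whether it fails under the stricter definition for other $n\ge3$.

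**Related work.**

*Alternating price competition.* Eaton and Engers (1990) add product differentiation to the duopoly model, and Eckert (2003) allows unequal market shares at ties. The closest work is Noel (2008), who computes equilibria of several extensions, including triopoly, and finds Edgeworth cycles in them. Theorem 3 proves that cycles exist with any number of firms. Its pattern of undercutting followed by a war of attrition is that of Maskin and Tirole (1988).

*Asynchronous games and short memory.* The folk theorems of Dutta (1995) and Yoon (2001) use history-dependent strategies. Barlo, Carmona, and Sabourian (2009) encode histories in actions to obtain a one-period-memory folk theorem for simultaneous moves, and we also use actions as messages. Our difficulty is that the oldest price in the state is seen by no later mover. As Bhaskar, Mailath, and Morris (2013) emphasize, future play cannot give a strict incentive to respond to such information. We therefore let one firm's randomization keep another indifferent, as in Piccione (2002), Ely and Välimäki (2002), and Hörner and Olszewski (2006).

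*Payoff guarantees.* Our three-firm bound lets a firm make one move that gives a rival a high continuation value, and then converts the rival's guarantee into its own. Arguments of this kind are used by Lagunoff and Matsui (1997) for coordination games and by Fudenberg and Koh (2026) for a development race with common risk.

## 2. Model

**2.1 Prices and profits.** There are $n\ge3$ firms, indexed by $0,\dots,n-1$ modulo $n$. At date $t=0,1,\dots$, firm $t \bmod n$ posts a price $p_t$, which is in force at dates $t,\dots,t+n-1$. Prices are measured net of unit cost and lie on the grid $\{0,k,2k,\dots,1\}$.

The *market price* is the lowest price in force. When it is $p$, the firms charging $p$ share the profit $\Pi(p)$ equally and the others earn nothing. The function $\Pi$ is continuous and strictly concave on $[0,1]$, with $\Pi(0)=\Pi(1)=0$. It attains its maximum $\Pi^m$ at $p^m$. We write $P$ for its smallest maximizer on the grid.

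The discount factor is $\delta\in(0,1)$, and $\beta:=\delta^n$. A firm's *payoff* is $1-\delta$ times its expected discounted profit from date zero. Its *value* when it moves is its expected discounted profit from that date, without the factor $1-\delta$.

**2.2 States and strategies.** The state is $s=(x_1,\dots,x_{n-1})$, where $x_j$ is the price posted $j$ periods ago. The initial state is arbitrary.

**Definition 1 (Markov perfect equilibrium).** A *Markov strategy* assigns a lottery over prices to each state. An *MPE* is a profile of Markov strategies that is subgame perfect from every initial state. It is *symmetric* if all firms use the same strategy.

A price that has been undercut by a newer price expires first, so it will never again be the market price. The next definition excludes strategies that respond to it.

**Definition 2 (Lean strategies).** Let $m_j:=\min\{x_1,\dots,x_j\}$. A Markov strategy is *lean* if it depends only on $m_1,\dots,m_{n-1}$ and, for each $j$ with $m_j>0$, on how many of $x_1,\dots,x_j$ equal $m_j$.

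We write $m:=m_{n-1}$ for the lowest rival price.

## 3. Equilibrium

**3.1 Rotating the market.** Fix a grid price $p\in(0,P]$, and suppose $P+(n-1)k\le1$. We describe a profile in which one firm serves the market at price $p$ for a long time while the others wait to replace it.

For $d=1,\dots,n-2$, call $c_d:=p+dk$ a *countdown price*. Put $c_0:=p+(n-1)k$, and call any price of at least $c_0$ an *invitation*. A state is *invited* if $x_1$ is an invitation. It is *exposed* if $x_1$ is a countdown price and $m>p$. All other states are *ordinary*, and they have $m\le p$.

**Definition 3 (Rotation).** Given probabilities $\eta,\alpha,\zeta$, the *rotation profile* prescribes the following.

1. At an invited state, post $p$.
2. At an exposed state, post $\min\{m-k,P\}$.
3. At an ordinary state with $x_1=c_d$, post $0$ with probability $\eta$. Otherwise post $c_0$ if $x_1,\dots,x_{n-2}$ all exceed $p$, and $c_{d-1}$ if they do not.
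4. If $x_1=p$ and $x_2$ is an invitation, post $c_{n-3}$ with probability $\alpha$ and $c_{n-2}$ otherwise.
5. If $x_1=0$, post $c_{n-2}$ with probability $\zeta$. Otherwise post $c_{n-3}$ if $x_2$ is a countdown price, and $0$ if it is not.
6. At all remaining states, post $0$.

When the three probabilities are small, play mostly repeats the sequence $p,c_{n-2},\dots,c_1,c_0$, so the same firm is invited again and again. The randomizations give each waiting firm a small chance of being invited at its next move. A firm that undercuts the seller earns one period of profit and forfeits that chance.

**3.2 Equilibrium prices.**

**Theorem 1 (Every price can prevail).** Suppose $P+(n-1)k\le1$. Fix a grid price $p\in(0,P]$ and $\varepsilon>0$. The following hold for all $\delta$ sufficiently close to one.

(a) *Three or more firms.* There is a symmetric MPE in which, from every initial state, the market price is at most $p$ from date $n$ on and each firm's payoff is within $\varepsilon$ of $\Pi(p)/n$.

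(b) *Lean strategies.* If $n=6$, this MPE can be chosen to be lean.

Since $\Pi$ is increasing on the grid up to $p$, the discounted fraction of time spent at price $p$ tends to one as $\varepsilon\to0$. Taking $p=k$ gives industry profit of about $\Pi(k)$, which vanishes as the grid becomes fine.

The number of firms matters for the following reason. In duopoly, the rival's price expires after the current period, so the mover has the same continuation options at every state. Its value therefore varies across states by at most one period's profit. With three firms, the next mover sees both the price a firm posts and the price it was answering. An invitation can then be worth far more than $\Pi^m$, so an invited firm prefers charging $p$ to undercutting at a high price.

**3.3 The division of profit.**

**Theorem 2 (Three firms and four).**

(a) *Four or more firms.* Let $n\ge4$, let $v\in\mathbb R^n_+$ satisfy $\sum_i v_i\le\Pi^m$, and let $\varepsilon>0$. For all sufficiently small $k$ and all $\delta$ sufficiently close to one, there is an MPE in which each firm $i$'s payoff is within $\varepsilon$ of $v_i$ from every initial state.

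(b) *Three firms.* Let $n=3$, and let $v$ be a limit of MPE payoffs as $\delta\to1$, along any sequence of grids and initial states. Then for each firm $i$ and every integer $R\ge1$,
$$v_i\ \ge\ \frac{6v_{i+1}-(1+1/R)\,\Pi^m}{27\,(2R+3)}.$$
In particular, $v_{i+1}>\Pi^m/6$ implies $v_i>0$.

Payoffs are nonnegative and sum to at most $\Pi^m$, so part (a) identifies the limit set exactly. We do not identify the exact limit set for three firms.

With three firms, a mover's continuation options depend only on its predecessor's price. Firm $i$ can therefore put firm $i+1$ in its best position at any time. From that position, firm $i+1$ must start earning promptly, and this gives firm $i$ opportunities to undercut. With four firms, the options depend on two rivals' prices, and no firm can produce them alone.

**3.4 Edgeworth cycles.**

**Theorem 3 (Cycles with any number of firms).** Fix $n\ge3$ and $\varepsilon>0$. For all sufficiently small $k$ and all $\delta$ sufficiently close to one, there are prices $0<\underline p\le P<p^*$ and a symmetric lean MPE with the following properties.

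(a) *Undercutting.* If $m>P$, the mover posts a price in $[P,m-k]$. If $\underline p<m\le P$, it posts $m-k$.

(b) *Collapse.* If $0<m<\underline p$, it posts $0$. If $m=\underline p$, it posts $0$ or $m-k$.

(c) *Restoration.* If $m=0$, it posts $0$ or $p^*$. After any zero, the next $n-1$ firms all post $p^*$ with a fixed positive probability.

Almost surely, play passes through these stages infinitely often. Each firm's payoff is within $\varepsilon$ of $\Pi^m/n$.

A restoration needs $n-1$ consecutive price increases, and it fails if any firm declines to follow. Firms that raise later also undercut later in the next cycle, which is weakly worse for them. They are compensated by a weakly higher chance that the restoration succeeds.

## References

Barlo, M., G. Carmona, and H. Sabourian (2009). Repeated games with one-memory. *Journal of Economic Theory* 144, 312–336.

Bhaskar, V., G. Mailath, and S. Morris (2013). A foundation for Markov equilibria in sequential games with finite social memory. *Review of Economic Studies* 80, 925–948.

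Dutta, P. (1995). A folk theorem for stochastic games. *Journal of Economic Theory* 66, 1–32.

Eaton, J. and M. Engers (1990). Intertemporal price competition. *Econometrica* 58, 637–659.

Eckert, A. (2003). Retail price cycles and the presence of small firms. *International Journal of Industrial Organization* 21, 151–170.

Ely, J. and J. Välimäki (2002). A robust folk theorem for the prisoner's dilemma. *Journal of Economic Theory* 102, 84–105.

Fudenberg, D. and A. Koh (2026). Cooperating against catastrophe. arXiv:2609.28291.

Hörner, J. and W. Olszewski (2006). The folk theorem for games with private almost-perfect monitoring. *Econometrica* 74, 1499–1544.

Klein, T. (2021). Autonomous algorithmic collusion: Q-learning under sequential pricing. *RAND Journal of Economics* 52, 538–558.

Lagunoff, R. and A. Matsui (1997). Asynchronous choice in repeated coordination games. *Econometrica* 65, 1467–1477.

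Maskin, E. and J. Tirole (1988). A theory of dynamic oligopoly, II: Price competition, kinked demand curves, and Edgeworth cycles. *Econometrica* 56, 571–599.

Maskin, E. and J. Tirole (2001). Markov perfect equilibrium: I. Observable actions. *Journal of Economic Theory* 100, 191–219.

Noel, M. (2007). Edgeworth price cycles: Evidence from the Toronto retail gasoline market. *Journal of Industrial Economics* 55, 69–92.

Noel, M. (2008). Edgeworth price cycles and focal prices: Computational dynamic Markov equilibria. *Journal of Economics & Management Strategy* 17, 345–377.

Piccione, M. (2002). The repeated prisoner's dilemma with imperfect private monitoring. *Journal of Economic Theory* 102, 70–83.

Yoon, K. (2001). A folk theorem for asynchronously repeated games. *Econometrica* 69, 191–200.

## A. Proofs

### A.1 Verification

The *earnings* of a post are the poster's expected discounted profits over the $n$ periods in which the price is in force. Its *current profit* is the profit in the first of these periods.

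**Lemma 1 (Verification).** Fix a Markov profile and a candidate value $V_i(s)$ for each firm and state. Let $Q_i(s,y)$ be the earnings from posting $y$ at $s$, plus $\beta$ times the expectation of $V_i$ at firm $i$'s next move, when the other firms conform.

(i) If $Q_i(s,y)=V_i(s)$ for all prescribed $y$, the $V_i$ are the values of the profile. If also $Q_i(s,y)\le V_i(s)$ for all $y$, the profile is an MPE.

(ii) Consider a sequence of profiles with $\delta\to1$. Suppose all values are at least $f$, industry profit is at most $\pi$ from date $n$ on, and $(1-\beta)f\to\pi$. Then every payoff tends to $\pi/n$, uniformly in the initial state.

*Proof.* Observed at its own moves, firm $i$ faces a finite Markov decision problem with discount factor $\beta$. The conditions in (i) are its policy-evaluation and Bellman equations. For (ii), each payoff is at least $(1-\delta)\beta f\to\pi/n$, and the payoffs sum to at most $\pi+(1-\beta)\Pi^m$. ∎

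### A.2 Proof of Theorem 1(a)

Write $\pi:=\Pi(p)$ and $\underline\pi:=\max\{\Pi(p-k),\pi/2\}<\pi$. When $m\le p$, no post has current profit above $\underline\pi$.

*Step 1: what follows each post.* Two facts follow from Definition 3.

First, whenever the mover conforms, either the market price is at most $p$ or the mover undercuts all its rivals. So a price above $p$ can earn only its current profit.

Second, if a price of at most $p$ is posted at date $\tau$ and all firms then conform, no invitation follows before date $\tau+n-2$. Indeed, a countdown must then start from $c_{n-3}$ or $c_{n-2}$, and the shortcut in rule 3 does not apply while that low price is among the newest $n-2$.

Let a firm post at date $0$, and let the others conform. By the second fact, its state at date $n$ is ordinary if any price of at most $p$ is posted at dates $2,\dots,n-1$. Define three invited states, listing the newest price first:
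$$s^0=(c_0,\dots,c_{n-3},0),\qquad s^1=(c_0,\dots,c_{n-3},p),\qquad s^2=(c_0,\dots,c_{n-3},c_{n-2}).$$
The firm's state at date $n$ is ordinary except as shown in the table.

| Post | Invited state reached | Probability |
|---|---|---|
| $p$, at an invited state | $s^2$ | $\rho:=(1-\alpha)(1-\eta)^{n-2}$ |
| $0$ | $s^2$ | $\zeta(1-\eta)^{n-2}$ |
| An invitation | $s^1$ | $\alpha(1-\eta)^{n-3}$ |
| A countdown price, next state ordinary | $s^0$ | $\eta(1-\zeta)(1-\eta)^{n-3}$ |
| A countdown price, next state exposed | none | |
| Any other price in $(0,p]$ | none | |

In the first four rows, the displayed probability is that of the successive posts forming the indicated state. On any other branch, one of two things happens. Either $0$ or $p$ is posted at a date in $\{2,\dots,n-1\}$, or it is posted at date $1$ and followed by a countdown from $c_{n-2}$, which ends too late.

In the fifth row, prices fall by at least one tick per period and reach $p$ by date $n-2$. Rule 6 then prescribes $0$. In the last row, the next firm posts $0$, and only a countdown from $c_{n-2}$ can start at date $2$. In both of these rows the post earns only its current profit.

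A prescribed post at an ordinary or invited state never leads to an exposed state. From an exposed state, $p$ is posted within $n-2$ periods. Hence the market price is at most $p$ from date $n$ on.

*Step 2: choose the probabilities.* We seek a value $f$ at every ordinary state, and write $\gamma:=(1-\beta)f$. The states $s^0,s^1,s^2$ differ only in the oldest price, and posting $p$ there gives current profit $0,\pi/2,\pi$. We therefore assign them the values $f+M$, $f+M+\pi/2$, and $f+M+\pi$.

Rows two to four of the table give continuation value exactly $f$ if
$$\frac\gamma\beta=\zeta(1-\eta)^{n-2}(M+\pi)=\alpha(1-\eta)^{n-3}\Bigl(M+\frac\pi2\Bigr)=\eta(1-\zeta)(1-\eta)^{n-3}M. \tag{1}$$
Let $E$ be the earnings from posting $p$ at $s^0$. It is continuous in the probabilities, and $(n-1)\beta\rho\pi\le E\le(n-1)\pi$. Consistency at $s^0$ requires $f+M=E+\beta[f+\rho(M+\pi)]$, or
$$(1-\beta\rho)(M+\pi)+\gamma=E+\pi. \tag{2}$$

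Set $\eta:=\sqrt{1-\delta}$. For $M\ge0$, define
$$\zeta:=\frac{\eta M}{\eta M+(1-\eta)(M+\pi)},\qquad \alpha:=\frac{\eta(1-\zeta)M}{M+\pi/2}.$$
Both lie in $[0,\eta]$. They make the last three expressions in (1) equal, and we use (1) to define $\gamma$. The left side of (2) is below $\pi$ at $M=0$ and is unbounded in $M$. Hence (2) has a root $M>0$.

As $\delta\to1$, the right side of (2) tends to $n\pi$, while the left side is $O(\eta)(M+\pi)$. So $M\to\infty$. Since $1-\beta=o(\eta)$, it follows that $\alpha\sim\eta$, $1-\beta\rho\sim(n-1)\eta$, and $\gamma\sim\eta M$. Equation (2) then gives $\gamma\to\pi$. Take $\delta$ large enough that
$$\gamma\ge\underline\pi\qquad\text{and}\qquad M\ge\Pi^m+n\pi.$$

*Step 3: values.* At an exposed state, assign the value $\Pi(\min\{m-k,P\})+\beta f$. At an invited state, assign the earnings from posting $p$ plus $\beta[f+\rho(M+\pi)]$. The latter is at least $f+M-E\ge f+\Pi^m$. By Step 1, (1), and (2), every prescribed post attains the assigned value, so these are the values of the profile.

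We also need $\gamma\le\pi$. From an ordinary state, only ordinary and invited states occur, and industry profit never exceeds $\pi$. Adding up the firms' discounted profits gives $(1+\delta+\dots+\delta^{n-1})f\le\pi/(1-\delta)$, which is the required inequality. Consequently the value at an exposed state is at least $\pi+\beta f\ge f$.

*Step 4: deviations.* At an ordinary state, a post in $(0,p]$ yields at most $\underline\pi+\beta f\le f$. Any other post earns nothing and yields at most $f$.

At an invited state, any deviation yields at most $\Pi^m+f$.

At an exposed state, posting $0$ or an invitation yields $f$. Every other post yields its current profit plus $\beta f$. The prescribed post maximizes current profit, because matching $m$ gives at most $\Pi(m)/2\le\Pi(m-k)$, by concavity and $m\ge2k$.

Lemma 1 completes the proof. ∎

### A.3 Proof of Theorem 1(b)

Rescale profits so that $\pi=\Pi(p)=1$, and define $\underline\pi<1$ as in A.2.

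*Step 1: the strategy.* Write a state as a word from oldest price to newest, with $H$ standing for any price above $p$. Assign types according to how the word ends.

| $j$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| Type $j$ | $HH$ | $HHp$ | $HpH$ | $HpHp$ | $HpHpp$ | $pHppH$ |
| Type $j'$ | $0$ | $0p$ | $0pH$ | $0pHp$ | $0pHpp$ | |

These classes are disjoint. All other states are *irregular*. The strategy is as follows.

- The *sellers*, types $0,2,3,0',2',3'$, post $p$.
- Types $1$ and $4$ post $0$ with probability $h$, and type $4'$ posts $0$ with probability $\varphi$. Otherwise they post $p+k$.
- Types $1'$ and $5$ post $p+k$.
- At an irregular state, the mover posts $0$.

Until a zero is posted, play repeats the word $pHppHH$ and three firms share the market. A zero is followed by types $0',1',2',3',4'$ and then, absent another zero, by type $5$. A mover that is not a seller always has $m\le p$, so the market price never exceeds $p$.

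The strategy is lean. The data in Definition 2 reveal the newest price below $p$, its age, and which later prices equal $p$. This determines the type.

*Step 2: value equations.* We seek the value $f$ at types $1,4,4',5$ and at irregular states, and $f+Y$ at type $1'$. Let $f+M_j$ be the value at type $j'$ for $j=0,2,3$. It depends only on the type, because the zero outlasts all older prices.

At states that are segments of the repeated word, let $f+N$ be the value at types $0$ and $3$, and let $f+N_2$ be the value at type $2$. Types $0$ and $3$ have the same value because each faces a possible zero one and four periods later. With $\gamma=(1-\beta)f$, following play for six periods gives
$$
\begin{aligned}
N&=a-\gamma+\beta(1-h)\,[hY+(1-h)N],\\
N_2&=a_2-\gamma+\beta\,[hM_3+(1-h)hM_0+(1-h)^2N_2],\\
M_0&=b_0-\gamma+\beta\,[\varphi Y+(1-\varphi)N],\\
M_2&=b_2-\gamma+\beta\,[\varphi M_3+(1-\varphi)hM_0+(1-\varphi)(1-h)N_2],\\
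M_3&=b_3-\gamma+\beta(1-\varphi)\,[hY+(1-h)N],\\
Y&=\beta\varphi M_2-\gamma .
\end{aligned} \tag{3}
$$
The earnings in these equations satisfy
$$
\begin{aligned}
3a&=1+(1-h)(\delta+\delta^2+\delta^3)+(1-h)^2(\delta^4+\delta^5),\\
3a_2&=1+\delta+(1-h)(\delta^2+\delta^3+\delta^4)+(1-h)^2\delta^5,\\
3b_0&=(1-\varphi)\delta^5,\\
3b_2&=(1-\varphi)[\delta^3+\delta^4+(1-h)\delta^5],\\
3b_3&=(1-\varphi)[\delta^2+\delta^3+(1-h)(\delta^4+\delta^5)].
\end{aligned}
$$
We also require
$$\gamma=\beta\varphi M_0,\qquad \gamma=\beta hM_2,\qquad \gamma=\beta h\,[M_3+(1-h)M_0]. \tag{4}$$
The first equation says that a post has continuation value $f$ when the next mover has type $0'$. The second says the same for types $2$ and $5$, and the third for type $0$.

*Step 3: solve the equations.* By the last equation in (4), we may replace the second line of (3) with $N_2=a_2+\beta(1-h)^2N_2$. Treat $\beta$ as an unknown, with $\delta=\beta^{1/6}$, and substitute
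$$
\begin{gathered}
\beta=1-\kappa h^2,\qquad \varphi=\psi h,\qquad \gamma=1-\lambda h,\qquad N=\tfrac1{2h}+\nu,\qquad N_2=\tfrac1h+\nu_2,\\
M_0=\tfrac1{2h}+\mu_0,\qquad M_2=\tfrac1h+\mu_2,\qquad M_3=\tfrac1{2h}+\mu_3.
\end{gathered}
$$
All terms in $1/h$ cancel. In the first two equations of (3) and the last two of (4), the constant terms cancel as well, and we divide by $h$. The nine resulting equations are smooth near $h=0$. At $h=0$ they read
$$
\begin{gathered}
2\nu+\tfrac{\kappa-1}2=\lambda+Y-\tfrac73,\qquad 2\nu_2+\kappa-1=-\tfrac53,\\
\mu_0=\nu-\tfrac23-\tfrac\psi2,\qquad \mu_2=\nu_2-\tfrac12-\tfrac\psi2,\qquad \mu_3=\nu-\tfrac16-\tfrac\psi2,\\
Y=\psi-1,\qquad \psi=2,\qquad \mu_2=-\lambda,\qquad \mu_0+\mu_3-\tfrac12=-\lambda .
\end{gathered}
$$
This affine system has a unique solution. We have $\psi=2$ and $Y=1$. The equations involving $\nu_2$ and $\mu_2$ give $\lambda=\frac{11}6+\frac\kappa2$, so the first equation gives $\nu=\frac12$. Then $\mu_0=-\frac76$ and $\mu_3=-\frac23$, whence $\lambda=\frac73$ and $\kappa=1$.

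The Jacobian is therefore nonsingular, and the implicit function theorem gives a continuous solution for small $h>0$. Along it, $\beta<1$ and $\beta\to1$, so every $\delta$ near one occurs. Also $\varphi\in(0,1)$, $\gamma\to1$, $Y\to1$, and $N,N_2,M_0,M_2,M_3\to\infty$.

*Step 4: deviations.* At any other seller state, posting $p$ has the same continuation as at the corresponding state of Step 2, and its earnings differ by at most $6$. Thus every seller's value exceeds $f+\Pi^m$ for small $h$.

A post that leaves an irregular state is followed by a zero. It earns only its current profit, and the poster returns as type $4'$, so its continuation value is $\beta f$. This covers every price in $(0,p)$. It also covers $p$ when posted by a non-seller, since each listed word ending in $p$ extends a seller's word.

Posting $0$ yields $f$. A price above $p$ earns only its current profit, which is zero for a non-seller. It leaves an irregular state or one of the types $0,2,5,2'$, and type $2'$ arises only from type $1'$.

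Hence a seller's deviation yields at most $\Pi^m+f$. A non-seller obtains at most $\underline\pi+\beta f\le f$ from a price in $(0,p]$. It obtains at most its assigned value from any other price, with equality for the prescribed ones. Lemma 1 completes the proof. ∎

### A.4 Proof of Theorem 2(a)

It suffices to treat $v$ with positive coordinates and $\sum_i v_i<\Pi^m$. Prices will record a calendar and a status, $G$ or $B$, for each firm.

*Step 1: the calendar.* Choose $a^G\in(0,p^m)$ with $\Pi(a^G)=\sum_iv_i$. Choose $a^B\in(0,a^G)$ with $\Delta:=\Pi(a^G)-\Pi(a^B)<\varepsilon/3$. Choose positive integers $\ell_i$ such that, with $\ell:=1+\sum_i\ell_i$, each $\ell_i\Pi(a^G)/\ell$ is within $\varepsilon/3$ of $v_i$. Put $L:=n\ell$, and fix $\kappa\in(0,\Delta/\ell)$.

Let $T\ge3n$ be a multiple of $n$, to be chosen in Step 2. The *phases* are $0,\dots,T+L-1$. They run in order, except that the last is followed by $T$. We write $t+n$ for the phase $n$ steps after $t$. Phase $t$ belongs to firm $t\bmod n$.

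Firm $i$'s *selling phases* are
$$T+i+n(\ell_0+\dots+\ell_{i-1}+r),\qquad r=0,\dots,\ell_i-1.$$
Phases below $T-n$ are *war phases*, and all remaining phases are *waiting phases*. Note that $T$ is a selling phase. The $n-1$ phases before and after any selling phase are waiting phases.

*Step 2: target values.* For a status $\sigma$, let $e(t,\sigma):=(1+\dots+\delta^{n-1})\Pi(a^\sigma)$ at selling phases, and let $e(t,\sigma):=0$ otherwise. Define $U$ by
$$U(t,\sigma)=e(t,\sigma)+\kappa_\sigma+\beta U(t+n,\sigma),\qquad \kappa_B:=\kappa,\quad\kappa_G:=-\kappa.$$
At firm $i$'s phases, as $\delta\to1$,
$$(1-\delta)U(t,\sigma)\to\ell_i\Pi(a^\sigma)/\ell+\kappa_\sigma/n. \tag{5}$$
Both limits are within $\varepsilon$ of $v_i$, and the limit for $G$ is the larger. Hence, over firm $i$'s phases,
$$\min_tU(t,G)-\max_tU(t,B)\to\infty. \tag{6}$$
For $t<T$, since $U(\cdot,B)\ge\kappa/(1-\beta)$,
$$U(t+n,B)-U(t,B)=(1-\beta)U(t+n,B)-\kappa\ge0. \tag{7}$$
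This increment tends to $n\ell_i\Pi(a^B)/\ell>0$. Firm $i$'s values $U(t,B)$ at phases $t\ge T$ differ in the limit by at most $L\Pi^m$. We can therefore fix $T$ so large that, for $\delta$ near one,
$$U(t,B)\ge U(i+n,B)+2\Pi^m\quad\text{at every phase }t\ge T-n\text{ of firm }i. \tag{8}$$

*Step 3: codes.* Take disjoint intervals in $[0,1]$ around $0$, $a^B$, $a^G$, and $1$. Make them so small that $\Pi$ varies by at most $\kappa/n$ on each and the first three lie below $p^m$. On a fine enough grid, we can assign a distinct positive price, its *code*, to each pair $(t,\theta)$ with $\theta\in\{B,G\}^n$, subject to three conditions. Here $i$ is the owner of phase $t$.

- War codes lie in the interval at $0$, selling codes in the interval at $a^{\theta_i}$, and waiting codes in the interval at $1$.
- Among war codes, and among waiting codes, a higher phase has a higher price.
- Changing $\theta_{i-1}$ from $B$ to $G$ raises the price.

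A code posted by the owner of its phase has the *label* $(t,\theta)$. A zero posted by firm $i$ has the label with phase $i$, status $G$ for firm $i$, and status $B$ for all others. No other post has a label.

A positive price posted by firm $i$ *continues* the preceding price if both have labels, the phase advances by one step, and no status changes except possibly that of firm $i-1$. A string of consecutive prices is *coherent* if every price after its last zero continues the preceding one. If the string has no zero, we require this of every price after the first.

A state is *regular* if its newest $n-2$ prices are coherent. Since $n-2\ge2$, the price $x_1$ then has a label. A state is *proper* in either of two cases:

- $x_{n-1},\dots,x_2$ is coherent and $x_1$ continues $x_2$;
- $x_{n-1},\dots,x_2$ is not coherent and $x_1=0$.

Proper states are regular.

*Step 4: the strategy.* At a state that is not regular, firm $i$ posts $0$. At a regular state, exactly two prices continue $x_1$. Call them $y^B<y^G$, according to the status they give firm $i-1$. If the state is not proper, firm $i$ posts $y^B$. If it is proper, firm $i$ changes firm $i-1$'s status with probability $q(s)$ and keeps it otherwise. Every prescribed post leads to a proper state.

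To define $q(s)$, let $\hat e(s)$ be the earnings of the post $x_1$, with its current profit computed as if $x_2,\dots,x_{n-1}$ had been the only rival prices. This is determined by $s$, because the ranking of $x_1$ against later codes in force with it depends only on their phases.

Let $t$ be the phase of $x_1$, let $\sigma$ be its author's status, and let $\sigma'$ be the other status. A selling code serves the market alone for $n$ periods. A zero or any other code earns at most $\kappa$. Hence $|\hat e(s)-e(t,\sigma)|\le\kappa$. Set
$$q(s):=\frac{e(t,\sigma)+\kappa_\sigma-\hat e(s)}{\beta\,[U(t+n,\sigma')-U(t+n,\sigma)]}.$$
The numerator is bounded and is either zero or of the same sign as the denominator. By (6), $q(s)\in[0,1]$ for $\delta$ near one. By construction,
$$\hat e(s)+\beta\bigl[(1-q(s))\,U(t+n,\sigma)+q(s)\,U(t+n,\sigma')\bigr]=U(t,\sigma). \tag{9}$$

*Step 5: values.* Consider firm $i$ at a regular state. Now let $t$ be the phase it is about to post, and let $\sigma$ be its own status. Assign the value $U(t,\sigma)$ if the state is proper.

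Only the next mover can change firm $i$'s status. So by (9), posting $y\in\{y^B,y^G\}$ yields $U(t,\sigma)-D(y)$, where $D(y)$ is the current profit lost because of the oldest price $x_{n-1}$.

If $t$ is a war or waiting phase, then $x_1<y$ and $D(y)=0$. If $t$ is a selling phase, the newest $n-2$ prices are waiting codes. At a proper state $x_{n-1}$ is also a waiting code, and again $D(y)=0$. At any other regular state, $D(y)$ equals $0$, $\Pi(y)/2$, or $\Pi(y)$ according as $y$ is below, equal to, or above $x_{n-1}$. Hence $D(y^B)\le D(y^G)$.

Thus firm $i$ is indifferent between the two codes at proper states and weakly prefers $y^B$ at the other regular states. At the latter, assign the value $U(t,\sigma)-D(y^B)$. At a state that is not regular, assign $U(i,G)$, which posting $0$ attains by (9).

*Step 6: deviations.* Any other post leaves a state that is not proper. The next mover then posts $0$ or its price $y^B$, and either gives firm $i$ status $B$. The deviation yields at most $n\Pi^m+\max_tU(t,B)$, where $t$ ranges over firm $i$'s phases. By (6), this is unprofitable at a state that is not regular.

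At a regular state, the deviation is either $0$ or a positive price that fails to continue $x_1$. In the second case, both prices are among the next mover's newest $n-2$, so that mover posts $0$. In either case, firm $i$ earns only its current profit and next moves in phase $i$ or $i+n$ with status $B$. By (7), its continuation value is at most $\beta U(i+n,B)$.

If $t$ is a war phase, then $x_1$ lies in the interval at $0$, so the deviation's current profit is at most $\kappa$. By (6) and (7), conforming gives at least $U(t,B)\ge\kappa+\beta U(i+n,B)$. At any other phase, conforming gives at least $U(t,B)-\Pi^m$, which suffices by (8).

By Lemma 1(i), the profile is an MPE. Each firm's value at its first move is within $\Pi^m$ of one of its targets $U(t,\sigma)$, so (5) gives the stated payoffs. ∎

### A.5 Proof of Theorem 2(b)

Fix an MPE with values $V_0,V_1,V_2$, and put $j:=i+1$.

*Step 1: give the rival its best position.* Firm $j$'s return from posting $y$ at $(x_1,x_2)$ is its current profit plus a term $W(x_1,y)$. This term does not depend on $x_2$, which expires. Let $\overline W:=\max W$, attained at $x_1=x^*$. Then $V_j\le\overline W+\Pi^m$ at every state, and $V_j\ge\overline W$ whenever $x_1=x^*$.

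Let $\underline V:=\min_sV_i(s)$. Start at a minimizing state and call that date $0$. Let firm $i$ post $x^*$, and let all firms follow the equilibrium afterwards.

*Step 2: bound firm $i$'s opportunities.* For $r\ge1$, let $\tau_r$ be the largest current profit available to firm $i$ at date $3r$. Its value at that date is at least $\tau_r+\beta\underline V$. Profits are nonnegative and posting $x^*$ yields at most $\underline V$, so
$$\mathbb E\,\tau_r\le(\beta^{-r}-\beta)\,\underline V. \tag{10}$$

*Step 3: bound industry profit.* Let $\phi(x)$ be the maximum of $\Pi$ over grid prices at most $x$. Industry profit $I_t$ is at most $\phi(x)$ for every price $x$ in force at date $t$. Firm $i$ can obtain at least a third of the market at any price not above those of its rivals. Hence
$$\min\{\phi(p_{3r-2}),\phi(p_{3r-1})\}\le3\tau_r.$$
Both of these prices are in force at dates $3r-1$ and $3r$. The first is also in force at $3r-2$, and the second at $3r+1$. Therefore
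$$I_{3r-1}+I_{3r}\le6\tau_r,\qquad I_{3r-2}+I_{3r+1}\le\Pi^m+3\tau_r.$$
Sum the first inequality over $r\le2R$ and the second over odd $r<2R$. This gives
$$\sum_{t=1}^{6R}I_t\le R\,\Pi^m+9\sum_{r=1}^{2R}\tau_r.$$

*Step 4: combine the bounds.* Firm $j$'s value is at least $\overline W$ at date $1$ and at most $\overline W+\Pi^m$ at date $6R+1$. With (10), this implies
$$(1-\beta^{2R})\,\overline W\le(R+1)\Pi^m+9\,\underline V\sum_{r=1}^{2R}(\beta^{-r}-\beta).$$
From any initial state, firm $j$'s payoff is at most $(1-\delta)(\overline W+3\Pi^m)$, and firm $i$'s is at least $(1-\delta)\beta\underline V$. Letting $\delta\to1$ yields
$$6R\,v_j\le(R+1)\Pi^m+27R(2R+3)\,v_i.$$
Dividing by $R$ proves the claim. ∎

### A.6 Proof of Theorem 3

*Step 1: an undercutting rule.* Let $S$ be a stochastic matrix on the grid such that $0$ is absorbing and $S(m,\cdot)$ is supported below $m$ for $m>0$. Given $S$, consider the equations
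$$
\begin{gathered}
A(y)=\beta\,(S^{n-1}V)(y),\qquad Z=\max_yA(y),\qquad V(0)=J(0)=Z,\\
J(y)=\Pi(y)+A(y)\quad(y>0),\qquad V(m)=\max_{y<m}J(y)\quad(m>0).
\end{gathered}
$$
They define a $\beta$-contraction in $V$, so they have a unique solution, which is continuous in $S$. By Kakutani's theorem, we can choose $S$ so that $S(m,\cdot)$ is supported on the maximizers of $J$ below $m$ for every $m>0$. The function $V$ is nondecreasing, and $\beta Z\le A(y)\le\beta V(y)$. Put $\gamma:=(1-\beta)Z$.

We claim that $J$ is strictly increasing on $(0,P]$ and that $A$ is nondecreasing on $[0,P+k]$. Suppose $J$ is strictly increasing on $(0,y-k]$. For $0<m\le y$, the lottery $S(m,\cdot)$ is then supported on $\{0,m-k\}$. For $m\ge2k$, it chooses $m-k$ with a probability that is nondecreasing in $m$. Thus $S$ is stochastically monotone on $[0,y]$, and $A$ is nondecreasing there. If $y\le P$, it follows that $J$ is strictly increasing on $(0,y]$. Induction proves the claim.

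*Step 2: bound $\gamma$.* Fix an integer $R\ge1$ with $y_R:=P-Rnk>0$. If $J(y_R)\le Z$, then $\gamma\ge\Pi(y_R)$.

Otherwise, $S$ moves down by exactly one tick from every $m\in(y_R,P]$. Then $A(P-rnk)\ge\beta J(P-(r+1)nk)$ for $r=0,\dots,R-1$. Iterating gives
$$Z\ge A(P)\ge(\beta+\dots+\beta^R)\,\Pi(y_R)+\beta^{R+1}Z.$$
In both cases,
$$\gamma\ \ge\ \frac{\beta+\dots+\beta^R}{1+\beta+\dots+\beta^R}\,\Pi(P-Rnk).$$
Since $R$ is arbitrary, $\liminf\gamma\ge\Pi^m$ as $k\to0$ and $\delta\to1$. In particular, we may assume $\gamma\ge\Pi^m/2$.

Let $p^*$ be the largest maximizer of $A$. By Step 1, $p^*>P$. Since $(S^{n-1}V)(p^*)=Z/\beta>Z$, some price $y$ has $J(y)>Z$. Let $\underline p$ be the least such price. Then $V=Z$ on $[0,\underline p]$, so $A(\underline p)=\beta Z$ and $\Pi(\underline p)>\gamma$. It follows that $J(P)\ge\Pi(P)+\beta Z>Z$, so $\underline p\le P$. Together with the monotonicity of $J$, this shows that $S$ has properties (a) and (b).

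*Step 3: restoration.* For $j=0,\dots,n-1$, let $K_j:=(S^jV)(p^*)$. These numbers are nonincreasing in $j$, and $K_{n-1}=Z/\beta$. Define
$$\rho_j:=\frac{K_{n-1}-Z}{K_j-Z},\qquad \mu_j:=\frac{\rho_{j-1}}{\rho_j}\in(0,1]\quad(j\ge1).$$
Then $\rho_j=\mu_{j+1}\cdots\mu_{n-1}$ and
$$\beta\,[Z+\rho_j(K_j-Z)]=Z. \tag{11}$$

The strategy is as follows. If $m>0$, draw a price from $S(m,\cdot)$. If $m=0$, let $j$ be the age of the newest zero. Post $p^*$ with probability $\mu_j$ if all prices since that zero are at least $p^*$, and post $0$ in every other event. This strategy is lean and satisfies (c), with probability $\rho_0>0$. Prices fall strictly while $m>0$, so the three stages recur almost surely.

*Step 4: verification.* Assign the value $V(m)$ to each state. A positive price is undercut by the next mover unless a zero is already in force, so it earns only its current profit.

A firm that posts $0$ next faces the lowest price $p^*$ with probability $\rho_0$, and otherwise faces a zero. By (11), posting $0$ always yields $Z$.

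Suppose $m=0$ and all prices since the newest zero, of age $j$, are at least $p^*$. If the firm posts $p^*$, the restoration is completed with probability $\rho_j$. In that event, $j$ firms apply $S$ before its next move, so its expected value then is $K_j$. Otherwise it faces a zero. By (11), this post also yields $Z$. For $j<n-1$, so does any higher price.

Consider the remaining positive posts when $m=0$. If $j<n-1$, the next mover posts $0$, and the return is $\beta Z$. If $j=n-1$, the next mover faces some lowest price $m'>0$, and the return is $A(m')\le Z$.

Finally, suppose $m>0$. A post $y<m$ yields $J(y)$, and $S$ chooses the best of these. A post above $m$ yields $A(m')\le Z$, where $m'$ is the next mover's lowest rival price. Matching $m$ yields at most
$$\Pi(m)/2+A(m)\le\gamma+\beta V(m)\le V(m).$$

By Lemma 1(i), the profile is an MPE. Every payoff is at least $(1-\delta)\beta Z$, whose lower limit is at least $\Pi^m/n$ by Step 2. The payoffs sum to at most $\Pi^m$, so each tends to $\Pi^m/n$. ∎
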